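# Synchronization and chaos for stochastic flows of reflected Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exponential rate at which two reflected Brownian motions driven by the same noise approach each other, in a smooth bounded domain of any dimension. It is the top Lyapunov exponent of the derivative of the flow, when that exponent is negative. When the exponent is positive and the boundary has no flat points, the two processes do not converge to each other. This happens in domains diffeomorphic to a ball in every dimension $n\ge3$, and in arbitrarily $C^1$-small perturbations of the ball when $n\ge6$.

## 1. Introduction

Let $X$ and $Y$ be reflected Brownian motions in a smooth bounded domain $D\subset\mathbb R^n$, $n\ge2$, driven by the same Brownian motion, and let $V=Y-X$. We will describe the long time behavior of $V$ in terms of one number $\lambda(D)$, the top Lyapunov exponent of the flow. We will also show that this number can be positive in a deformed ball.

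The planar problem was studied by Burdzy, Chen and Jones [BCJ]. Under a non-degeneracy assumption on the curvature, they proved that $t^{-1}\log|V_t|\to-\Lambda(D)/(2|D|)$ whenever an explicit constant $\Lambda(D)$ is positive. They observed that this is so if $D$ has at most one hole. Burdzy [B] set a multidimensional version of their theorem as the goal of a project, whose first steps were the construction of the derivative of the flow in [BL] and the proof of differentiability in [B].

Theorem 3.1 gives that version, for all smooth bounded domains. If $\lambda(D)<0$, then the two processes either merge in finite time or approach each other at exactly the rate $\lambda(D)$. Theorem 3.2 assumes that the shape operator of $\partial D$ is nowhere zero, a generic condition for $n\ge3$. Then the processes never merge and
$$\lim_{t\to\infty}t^{-1}\log|V_t|=\min(\lambda(D),0),\quad\text{a.s.}$$
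If $\lambda(D)>0$, then $V_t$ does not tend to $0$, and $(X,Y)$ has a stationary distribution off the diagonal. Theorem 3.3 gives explicit bounds for $\lambda(D)$, which in the plane reduce to the formula of [BCJ].

Theorem 4.1 shows that the topological criterion of [BCJ] has no counterpart for $n\ge3$: the exponent can be positive in a domain diffeomorphic to a ball. For $n\ge6$, the domain can even be $C^1$-close to the round ball. The case $\lambda(D)=0$ is not settled here. In that case we prove that there is no exponential convergence, but we do not decide whether $V_t\to0$.

The closest earlier result in higher dimensions is due to Burdzy, Chen and Pal [BCP]. They proved non-convergence outside a small ball in a three-dimensional torus, and conjectured that it also occurs in a ball with many small holes. Our first example starts from such a domain, and the constant $\gamma_3$ in Lemma 4.3 is theirs. Non-coalescence was proved in [CLJ1, CLJ2] for convex planar domains and in [BCP] for the domain just mentioned. Non-smooth planar domains were treated in [BC]. Other constructions of the derivative can be found in [A, H, An].

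We need a linearization that is uniform in the starting points, so we prove one directly. It removes the local time by a change of variables, in the spirit of [BB]. The same change of variables gives a modified distance whose logarithm has increments with exponential moments, and this is the main new estimate. The passage from a Lyapunov exponent to moments of the two-point motion follows Baxendale and Stroock [BS], and the proof of Theorem 3.1 borrows from stable manifold theory [R]. The dimension $6$ reflects the threshold for isotropic potential flows found by Le Jan [LJ] and by Baxendale and Harris [BH].

## 2. Preliminaries

### 2.1. General notation

Constants $c,C$ are positive and finite, and may change from line to line. Smooth means $C^\infty$. We write $\mathcal B(x,r)$ for a ball, $\mathbf d$ for distance, $|D|$ for volume, and $dx$ for surface measure on $\partial D$. The indices $i,j,k$ are integers.

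### 2.2. Differential geometry

Let $D$ be a bounded connected open set with smooth boundary and inward unit normal $\mathbf n$. For $x\in\partial D$, let $\pi_x$ be the orthogonal projection on the tangent space. The shape operator is $S(x)v=-\partial_v\mathbf n(x)$ for tangent $v$, with $S(x)\mathbf n(x)=0$. It is non-negative if $D$ is convex. We call $x$ a *flat point* if $S(x)=0$. We have
$$\langle y-x,\mathbf n(x)\rangle\ge-C|y-x|^2,\qquad x\in\partial D,\ y\in\overline D.\tag{2.1}$$

Fix a smooth function $\rho$ on $\overline D$ that is positive in $D$ and equals $\mathbf d(\cdot,\partial D)$ near $\partial D$. Fix a smooth compactly supported $f:\mathbb R^n\to\mathbb R^n$ that equals the nearest point projection on $\partial D$ near $\partial D$. For small $t$ we have $\nabla f(x+t\mathbf n(x))=(I-tS(x))^{-1}\pi_x$, so
$$\nabla f(x)=\pi_x,\qquad \partial_{\mathbf n}\nabla f(x)=S(x),\qquad x\in\partial D.\tag{2.2}$$

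We will sometimes assume that, for some $p>0$,
$$\sup_{|v|=1}\int_{\partial D}|\pi_yv|^{-p}\,dy<\infty.\tag{H}$$
The planar domains of [BCJ] satisfy (H).

**Lemma 2.1.** *If $\partial D$ has no flat points, then the area of $\{y:|\pi_yv|<t\}$ is at most $Kt$ for all unit $v$ and $t>0$. In particular, (H) holds. One can take $K=s^{-C(n)}$ if $s<1/2$, $\|S\|\ge s$, the area of $\partial D$ is at most $1/s$, and near each point $\partial D$ is a graph over a tangent ball of radius $s$ with $C^3$ norm at most $1/s$.*

*Proof.* Cover $\partial D$ by $s^{-C}$ charts, in each of which some component of $\mathbf n$ has derivative at least $s/2$ along some coordinate. If $|\pi_yv|<t$, then $\mathbf n(y)$ is within $2t$ of $v$ or $-v$. Apply Fubini's theorem. ∎

### 2.3. Probability

Let $B$ be $n$-dimensional Brownian motion with filtration $\mathcal F_t$. For $x,y\in\overline D$, let
$$X_t=x+B_t+\int_0^t\mathbf n(X_s)\,dL_s,\qquad Y_t=y+B_t+\int_0^t\mathbf n(Y_s)\,dL^Y_s,$$
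where $L$ and $L^Y$ are the boundary local times. These equations have unique solutions for every continuous driving path, and the solutions depend continuously on the path and the starting point [LS].

The transition density of $X$ has Gaussian upper bounds, and at time $1$ it is bounded above and below [BHs]. The uniform distribution is stationary and ergodic. We write $\mathbf P_*$ and $\mathbf E_*$ when $X_0$ is uniform. Then
$$\mathbf E_*\int_0^tg(X_s)\,dL_s=\frac t{2|D|}\int_{\partial D}g(x)\,dx.\tag{2.3}$$

Itô's formula for $\rho(X)$ is a one-dimensional Skorokhod equation with regulator $L$. Hence $L_T$ has all exponential moments. Also, the largest oscillation of $X$ on subintervals of $[0,T]$ of length $h$ is $O(h^{1/3})$ in every $L^p$. Both bounds are uniform in $x$. By (2.1), for $s\le t$,
$$|V_t|\le|V_s|\,e^{C(L_t-L_s+L^Y_t-L^Y_s)},\qquad\Big\|\sup_{t\le T}|V_t|\Big\|_p\le C_{p,T}|V_0|.\tag{2.4}$$

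We use two standard estimates for $h\le1$. Brownian motion started at distance $r$ from $\partial D$ stays in $D$ up to time $h$ with probability at most $Cr/\sqrt h$. The process $X$ visits $\partial D$ during $[t,t+h]$ with probability at most $C\sqrt{h/(t\wedge1)}$.

We now define the derivative of the flow. Let $\tau$ be the first time when $X\in\partial D$, and for $t\ge\tau$ let $g_t$ be the last such time in $[0,t]$. Given $v\in\mathbb R^n$ and a continuous adapted process $Z$, put $Z^\circ_t=v$ for $t<\tau$ and $Z_t^\circ=Z_{g_t}$ for $t\ge\tau$. Consider the equation
$$Z_t=\nabla f(x)v+\int_0^t\nabla^2f(X_s)(Z^\circ_s,dB_s)+\frac12\int_0^t\nabla\Delta f(X_s)Z_s^\circ\,ds.\tag{2.5}$$
The map $Z\mapsto Z^\circ$ is non-anticipating and Lipschitz in the supremum norm. So Picard iteration gives a unique solution, which is linear in $v$ and has all moments bounded uniformly in $x$. Put $\mathcal A_tv=Z_t^\circ$. By Itô's formula, $Z_t=\nabla f(X_t)v$ for $t\le\tau$, so $Z_\tau=\pi_{X_\tau}v$.

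Let $\mathcal A_{s,t}$ be the same matrix for the time interval $[s,t]$. Lemma 3.4 identifies $\mathcal A_t$ as the derivative of the flow, and hence $\mathcal A_t=\mathcal A_{s,t}\mathcal A_s$, a.s. We define
$$\lambda=\lambda(D)=\lim_{k\to\infty}k^{-1}\mathbf E_*\log\|\mathcal A_k\|\in[-\infty,\infty).$$

Finally, let $H^x$ be the Brownian excursion law from $x\in\partial D$. It is the limit, as $\delta\to0$, of $\delta^{-1}$ times the law of killed Brownian motion started at $x+\delta\mathbf n(x)$. The endpoint of the excursion has density $\omega(x,y)$, the normal derivative of the Poisson kernel. This density is symmetric and positive.

## 3. The Lyapunov exponent and the two-point motion

**Theorem 3.1.** *Let $D$ be any smooth bounded domain and $x,y\in\overline D$. Let $\Omega_0=\{V_t\ne0\text{ for all }t\}$.*

*(i) If $\lambda<0$, then $V_t\to0$ a.s., and $t^{-1}\log|V_t|\to\lambda$ a.s. on $\Omega_0$.*

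*(ii) If $\lambda\ge0$, then $\limsup_{t\to\infty} t^{-1}\log|V_t|=0$ a.s. on $\Omega_0$.*

The event $\Omega_0$ cannot be omitted, because two points on a common normal to a flat face can merge.

**Theorem 3.2.** *Suppose that $\partial D$ has no flat points and $x\ne y$. Then $\lambda>-\infty$, $\mathbf P(\Omega_0)=1$, and $t^{-1}\log|V_t|\to\min(\lambda,0)$ a.s. If $\lambda>0$, then there are $p,C>0$ depending only on $D$ such that*
$$\limsup_{t\to\infty}\mathbf E|V_t|^{-p}\le C.$$
*In that case $\limsup_{t\to\infty}|V_t|>0$ a.s., and $(X,Y)$ has a stationary distribution that does not charge the diagonal.*

For the next theorem, let $F$ be a smooth function on the unit tangent bundle of $\partial D$. Put $\phi(x,v)=\log|v|+F(x,v/|v|)$ for non-zero tangent $v$. Let $u_v$ be the Poisson integral of $y\mapsto\phi(y,\pi_yv)$. For unit $v$ tangent at $x$, let
$$q_F(x,v)=\partial_{\mathbf n}u_v(x)-\langle\nabla_v\phi(x,v),S(x)v\rangle .$$
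When $F=0$, this is
$$q(x,v)=-\langle S(x)v,v\rangle+\int_{\partial D}\log|\pi_yv|\;\omega(x,y)\,dy.\tag{3.1}$$

**Theorem 3.3.** *If (H) holds, then for every $F$,*
$$\int_{\partial D}\min_vq_F(x,v)\,dx\le2|D|\,\lambda(D)\le\int_{\partial D}\max_vq_F(x,v)\,dx.$$

For $n=2$ and $F=0$, both bounds equal the constant $-\Lambda(D)$ of [BCJ]. In any dimension, under (H), formula (3.1) gives $\lambda<0$ if the smallest principal curvature has a non-negative integral. This extends the criterion of at most one hole, and it covers all $C^2$-small perturbations of a ball.

We prove these theorems through a series of lemmas.

**Lemma 3.4.** *Let $v=y-x$, $\varepsilon=|v|$ and $\widetilde Z=f(Y)-f(X)$. For every $T>0$, uniformly in $x,y\in\overline D$,*
$$\mathbf E\sup_{t\le T}|\widetilde Z_t-Z_t|^2+\mathbf E|V_T-\mathcal A_Tv|^2\le C_T\,\varepsilon^{2+1/8}.$$

*Proof.* We may assume that $\varepsilon\le1$. By (2.2), the local times drop out of Itô's formula:
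$$d\widetilde Z=(\nabla f(Y)-\nabla f(X))\,dB+\tfrac12(\Delta f(Y)-\Delta f(X))\,dt.\tag{3.2}$$
Thus $\widetilde Z$ satisfies (2.5) with $V_s$ in place of $Z_s^\circ$, up to errors $O(|V|^2)$ in the coefficients and the initial value. By the Doob and Gronwall inequalities, it suffices to show that
$$\mathbf E|V_t-\widetilde Z_t^\circ|^2\le C\varepsilon^{2+1/8}t^{-1/4},\qquad0<t\le T.\tag{3.3}$$

Let $h=\sqrt\varepsilon$ and $V^*=\sup_{s\le T+3}|V_s|$. Let $\theta$ be $V^*$ plus the largest oscillation of $X$ on subintervals of $[0,T+3]$ of length $h$.

Consider an interval $[jh,(j+1)h]$ with $jh\le T$, and the first time in it, if any, when one of the processes is on $\partial D$. The other process misses $\partial D$ during the next $h$ units of time with probability at most $C\varepsilon/\sqrt h$. Summing over $j$, we find that outside an event of probability $C\varepsilon^{1/4}$, every boundary visit of either process before time $T$ is within time $h$ of a visit by the other. Outside a further event of probability $C\sqrt{h/t}$, neither process visits $\partial D$ during $[t,t+h]$.

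Suppose that neither exceptional event occurs. If there are no visits before $t$, then $V_t=v=\widetilde Z_t^\circ$. Otherwise the last visits $a$ of $X$ and $b$ of $Y$ before $t$ both exist, $|a-b|\le h$, and $V_t=V_{a\vee b}$. Put $\mathbf n=\mathbf n(X_a)$. All normals met between times $a$ and $b$ are within $C\theta$ of $\mathbf n$, so (2.1) gives
$$\langle V_a,\mathbf n\rangle\ge-C\theta V^*,\qquad\langle V_b,\mathbf n\rangle\le C\theta V^*.$$

Assume that $\theta$ is small. If $b\le a$, then only $X$ is pushed between these times. If $a\le b$, then only $Y$ is pushed. In both cases $\langle V_a,\mathbf n\rangle\le\langle V_b,\mathbf n\rangle$, so both numbers are $O(\theta V^*)$. The vector $V_b-V_a$ makes an angle $O(\theta)$ with $\mathbf n$. Therefore
$$V_t=\pi_{X_a}V_a+O(\theta V^*)=\widetilde Z_a+O(\theta V^*).$$
The same bound is trivial if $\theta$ is not small. On the exceptional events the difference is $O(V^*)$. Now (3.3) follows from (2.4) and the Cauchy–Schwarz inequality. ∎

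The next lemma is Lemma 3.1 of [BCJ]. We give a shorter version of the pursuit argument used there.

**Lemma 3.5.** *For all $x,y\in\overline D$, $\liminf_{t\to\infty}|V_t|=0$ a.s.*

*Proof.* Let $\mathcal K$ be the closure of the set of pairs that can be reached from $(x,y)$ with Lipschitz driving paths. It is invariant under such paths. Let $(x',y')$ minimize the inner distance of $\overline D$ over $\mathcal K$, and suppose that $x'\ne y'$.

Drive the pair by the increments of a unit speed shortest path from $x'$ to $y'$. The first point arrives at $y'$. The second point starts at $y'$ and has speed $(1-(dL^Y/dt)^2)^{1/2}$ a.e. By minimality, $L^Y$ vanishes, so $(y',2y'-x')$ is also a minimizer. Iteration gives $x'+k(y'-x')\in\overline D$ for all $k$, which is impossible. Hence $\mathcal K$ meets the diagonal.

Wiener measure has full support. By continuity and compactness, for each $\varepsilon>0$ the chance that $|V|$ falls below $\varepsilon$ within some fixed time is bounded below, uniformly in the starting pair. The Markov property completes the proof. ∎

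**Lemma 3.6.** *For every real $\alpha>\lambda$ there are $p,\varepsilon_0,C>0$ such that, with $\sigma=\min\{k:|V_k|>\varepsilon_0\}$,*
$$\mathbf E\big[|V_k|^p;\,\sigma\ge k\big]\le Ce^{p\alpha k}|V_0|^p.$$

*Proof.* Let $\lambda<\alpha'<\alpha$ and $\xi=\max(\log\|\mathcal A_T\|,\alpha'T)$. By the subadditive ergodic theorem, $\mathbf E_*(\xi-\alpha'T)=o(T)$. Since $X_1$ has a bounded density, we can fix an integer $T$ with $\sup_x\mathbf E_x\xi<\alpha T$.

The variable $\xi$ is bounded below and has exponential moments. By Taylor's formula, $\sup_x\mathbf E_x\|\mathcal A_T\|^p<e^{p\alpha T}$ for some $p\in(0,1)$. Lemma 3.4 now gives $\mathbf E|V_T|^p\le e^{p\alpha T}|V_0|^p$ whenever $|V_0|\le\varepsilon_0$, for a suitable $\varepsilon_0$. Iterate, and use (2.4) for the last incomplete block. ∎

Fix a closed ball $\mathcal B_0\subset D$, and let $\nu$ be the uniform distribution on it. By considering paths that avoid $\partial D$ up to time $1$, we see that for $x\in\mathcal B_0$ and small $|V_0|$,
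$$\text{the law of }(X_1,V_1,\mathcal A_1)\text{ dominates }c\,\nu\otimes\delta_{V_0}\otimes\delta_I.\tag{3.4}$$
Almost surely, $X_k\in\mathcal B_0$ for infinitely many $k$.

**Lemma 3.7.** *Suppose that $\lambda>-\infty$, and let $\mathcal E_k=\{v:\limsup_jj^{-1}\log|\mathcal A_{k,j}v|<\lambda\}$.*

*(i) $\mathbf P_*$-a.s., $\mathcal E_0\ne\mathbb R^n$, and $\mathcal A_k$ induces a bijection $\overline{\mathcal A}_k:\mathbb R^n/\mathcal E_0\to\mathbb R^n/\mathcal E_k$. Its smallest singular value $m_k$ satisfies $k^{-1}\log m_k\to\lambda$.*

*(ii) There are $a,c_0>0$ such that $\mathbf P_\nu(\mathbf d(v,\mathcal E_0)>a|v|)\ge4c_0$ for all $v\ne0$.*

*Proof.* (i) We use the multiplicative ergodic theorem in the form given in [R], which requires only $\mathbf E_*\log^+\|\mathcal A_1\|<\infty$ and not invertibility. It says that all singular values of $\mathcal A_k$ have a.s. exponential rates, and that $\mathcal E_0$ is a proper subspace of non-random dimension. It also says that $\|\mathcal A_k|_{\mathcal E_0}\|$ has rate less than $\lambda$, and that $k^{-1}\log|\mathcal A_kv|\to\lambda$ uniformly over unit $v\perp\mathcal E_0$.

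Since $\mathcal A_k^{-1}\mathcal E_k=\mathcal E_0$, the induced maps are bijections. They form a cocycle, so $k^{-1}\log m_k$ has an a.s. limit, which is at most $\lambda$. For unit $v\perp\mathcal E_0$,
$$|\mathcal A_{2k}v|\le\|\mathcal A_{k,2k}|_{\mathcal E_k}\|\,|\mathcal A_kv|+\|\mathcal A_{k,2k}\|\,\mathbf d(\mathcal A_kv,\mathcal E_k).$$
By stationarity, the first term on the right is exponentially smaller than the left side, with probability tending to $1$. On such an event $m_k\ge e^{(\lambda-o(1))k}$. So the limit is $\lambda$.

(ii) Let $W=\{v:\mathbf P_*(v\in\mathcal E_0)=1\}$, a proper subspace. Suppose that $\mathbf P_x(v\in\mathcal E_0)=1$ for some $x\in D$. On $\{\tau>1\}$ we have $\mathcal A_1=I$, and $X_1$ has a positive density on this event. Hence $v\in W$.

It follows from this and the Markov property that $\mathcal A_1W\subset W$, $\mathbf P_*$-a.s. Fix $z\in\partial D$. With positive probability, $1-h<\tau<1$ and $|X_\tau-z|<h$. By (2.5), conditionally on this event, $\mathcal A_1v\to\pi_zv$ in probability as $h\to0$. Thus $\pi_zW\subset W$ for all $z$. Every unit vector is a normal to $\partial D$, so $W=\{0\}$.

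We have shown that $\mathbf P_x(v\notin\mathcal E_0)>0$ for all $x\in D$ and $v\ne0$. Fatou's lemma and compactness of the unit sphere give (ii). ∎

*Proof of Theorem 3.1.* Suppose that $\lambda<\alpha<0$. By Lemma 3.6, $\mathbf P(\sigma<\infty)\le C|V_0|^p$, and $\limsup k^{-1}\log|V_k|\le\alpha$ a.s. on $\{\sigma=\infty\}$. By Lemma 3.5 and Lévy's zero-one law, this bound holds a.s. from every starting pair. By (2.4), integer times control all times, from above and from below.

It remains to prove the following, for $\lambda>-\infty$ and any $\gamma>0$. Almost surely on $\Omega_0$, if $|V_k|\le e^{-\gamma k}$ for all large $k$, then $\liminf k^{-1}\log|V_k|\ge\lambda$.

First let $X_0$ have law $\nu$, and let $V_0=v\ne0$ be small. Put $\beta=1/16$, $\eta=\gamma\beta/5$ and $e_k=V_{k+1}-\mathcal A_{k,k+1}V_k$. Take $\sigma$ and $\varepsilon_0$ from Lemma 3.6 with $\alpha=\lambda+\eta$. By Lemmas 3.7, 3.6 and 3.4 and Markov's inequality, there is $K$, independent of $v$, such that each of the following fails with probability at most $c_0$:

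- $m_k\ge K^{-1}e^{(\lambda-\eta)k}$ for all $k$;
- $|V_k|\le K|v|e^{(\lambda+2\eta)k}$ for all $k<\sigma$;
- $|e_k|\le Ke^{\eta k}|V_k|^{1+\beta}$ for all $k$.

So with probability at least $c_0$, all three hold and $\mathbf d(v,\mathcal E_0)>a|v|$. Suppose in addition that $|V_k|\le\delta e^{-\gamma k}$ for all $k\ge0$, where $\delta\le\varepsilon_0$. The vectors $\xi_k=\overline{\mathcal A}_k^{-1}(V_k+\mathcal E_k)$ in $\mathbb R^n/\mathcal E_0$ then satisfy
$$|\xi_{k+1}-\xi_k|\le|e_k|/m_{k+1}\le CK^3\delta^\beta|v|e^{-\eta k}.$$
If $\delta$ is small, then $|\xi_k|\ge a|v|/2$, and so $|V_k|\ge m_ka|v|/2$ for all $k$. Hence, for such $\delta$,
$$\mathbf P\big(|V_k|\le\delta e^{-\gamma k}\text{ for all }k,\ \liminf k^{-1}\log|V_k|<\lambda\big)\le1-c_0.\tag{3.5}$$

Now take any starting pair. Let $G$ be the event that $\Omega_0$ holds, $|V_k|\le e^{-\gamma k}$ for all $k\ge j$, and $\liminf k^{-1}\log|V_k|<\lambda$. By (3.4) and (3.5), $\mathbf P(G\mid\mathcal F_i)\le1-cc_0$ for all large $i$ with $X_i\in\mathcal B_0$. Lévy's zero-one law gives $\mathbf P(G)=0$. Since $j$ is arbitrary, the proof is complete. ∎

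The distance $|V|$ can collapse quickly when $V$ is nearly normal to $\partial D$. We therefore use a distance that is already small in that situation. Put
$$a=f(Y)-f(X),\qquad b=|V|\,(\rho(X)+\rho(Y)),\qquad R=\sqrt{|a|^2+b^2}.$$
If $\rho(X)+\rho(Y)\le c|V|$ with $c$ small, then $|a|\ge|V|/2$. Hence
$$c|V|^2\le R\le C|V|,\qquad R\ge\rho(X)|V|.\tag{3.6}$$

**Lemma 3.8.** *Suppose that $\partial D$ has no flat points. There are $p_0,C>0$ such that, for all $x\ne y$, $t\ge0$ and $u>0$,*
$$\mathbf P(\Omega_0)=1,\qquad\mathbf E(R_t/R_0)^{\pm p_0}\le Ce^{Ct},\qquad\mathbf P\big(\inf_{t\le1}R_t\le uR_0\big)\le Cu^{p_0}.$$

*Proof.* We work up to the time when $V$ vanishes. The coefficient of $dL$ in $db$ is $|V|-\rho(Y)\langle V,\mathbf n(X)\rangle/|V|$. If $X\in\partial D$ and $|V|$ is small, then $V=\rho(Y)\mathbf n(X)+O(|a|)$, so this coefficient is $O(R)$. The same bound is trivial if $|V|$ is not small, and the case of $dL^Y$ is symmetric. Together with (3.2), this gives
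$$d(a,b)=|V|\,\Sigma\,dB+O(|V|)\,dt+O(R)\,d(L+L^Y),$$
with a bounded matrix $\Sigma$. Let $U=|V|/R\ge c$. Consider $\log R$, or any smooth function of $(a,b)$ that is homogeneous of degree $0$. Its martingale coefficient is $O(U)$, its drift is $O(U^2)$, and its local time coefficients are bounded.

Suppose that $U$ is large. By (3.6), $|V|$, $\rho(X)$, $\rho(Y)$ and $|a|/|V|$ are all $O(1/U)$. With $z=f(X)\in\partial D$, it follows that $V/|V|=\pm\mathbf n(z)+O(1/U)$. By (2.2), the rows of $\Sigma$ are those of $\pm S(z)$ and $2\mathbf n(z)^T$, up to $O(1/U)$. Since $S\mathbf n=0$,
$$\Sigma\Sigma^T=M+O(1/U),\qquad M=S(z)^2\oplus4,\qquad c\le\operatorname{tr}S(z)^2\le C.$$

We now use a barrier of the kind known for cones [M]. Let $s=b/R\in[0,1]$, regarded as a function of $(a,b)$. Then
$$\operatorname{tr}(M\nabla^2e^{-\gamma s})=\gamma e^{-\gamma s}\big(\gamma\langle M\nabla s,\nabla s\rangle-\operatorname{tr}M\nabla^2s\big).$$
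We have $\langle M\nabla s,\nabla s\rangle\ge4(1-s^2)^2/R^2$. At $s=1$ we have $-\operatorname{tr}M\nabla^2s=\operatorname{tr}S(z)^2/R^2$, so this term is at least $c/R^2$ for $s$ near $1$. Hence, for a large fixed $\gamma$, the whole expression is at least $c/R^2$ on $\{b\ge0\}$. It follows that the drift of $e^{-\gamma b/R}$ is at least $cU^2-C$, for all values of $U$.

Choose $K$ large, and then $K'$ large. The process
$$\Upsilon=\pm\log R-Ke^{-\gamma b/R}-K'(\rho(X)+\rho(Y))$$
has non-positive local time coefficients, drift at most $C-U^2$, and martingale coefficient $O(U)$. For small $p_0$, the process $\exp(p_0\Upsilon_t-Ct)$ is therefore a positive local supermartingale. Since $\Upsilon\mp\log R$ is bounded, all three assertions follow. ∎

**Lemma 3.9.** *Suppose that $\partial D$ has no flat points. Then $\lambda>-\infty$. For every $\eta>0$ there are $T$ and $\varepsilon_1>0$ such that $\mathbf E\log(R_T/R_0)\ge(\lambda-\eta)T$ whenever $0<R_0\le\varepsilon_1$.*

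*Proof.* Let $x\in D$ and $|v|=1$. Lemmas 3.4 and 3.8, (3.6) and Fatou's lemma give
$$\mathbf E_x|\mathcal A_kv|^{-p_0}\le Ce^{Ck}\rho(x)^{-p_0}.$$
So $\lambda>-\infty$ and $\mathcal A_kv\ne0$ a.s. The event $\{v\in\mathcal E_0\}$ equals $\{\mathcal A_kv\in\mathcal E_k\}$. By (3.4) and Lemma 3.7(ii), its conditional probability given $\mathcal F_k$ is at most $1-c$ whenever $X_k\in\mathcal B_0$. By Lévy's zero-one law, it has probability $0$. Compactness of the sphere now gives, for every $x\in D$,
$$\lim_{u\to0}\sup_{|v|=1}\mathbf P_x(\mathbf d(v,\mathcal E_0)\le u)=0.$$

The law of $X_1$ has a bounded density. So the last formula and Lemma 3.7(i) imply that, as $T\to\infty$,
$$\mathbf P\big(|\mathcal A_{1,T}V_1|\ge e^{(\lambda-\eta/4)T}|V_1|\big)\to1,$$
uniformly in $x\ne y$. For fixed $T$ and small $R_0$, Lemma 3.4 lets us replace $\mathcal A_{1,T}V_1$ by $2V_T$, with an arbitrarily small loss of probability.

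We have $R_T\ge\rho(X_T)|V_T|$ and $|V_1|\ge cR_1$. The variables $1/\rho(X_T)$ and $R_0/R_1$ are tight, uniformly in $T\ge1$, $x$ and $y$. Thus $T^{-1}\log(R_T/R_0)\ge\lambda-\eta/2$ with probability as close to $1$ as we like, if $T$ is large and then $R_0$ is small. These random variables are uniformly integrable, by Lemma 3.8 and Jensen's inequality. The lemma follows. ∎

*Proof of Theorem 3.2.* Fix $\eta>0$ and take $T$ from Lemma 3.9. By Taylor's formula and Lemma 3.8, for small $p$ and all $x\ne y$,
$$\mathbf ER_T^{-p}\le e^{-p(\lambda-2\eta)T}R_0^{-p}+C.\tag{3.7}$$
The constant $C$ accounts for the case $R_0>\varepsilon_1$. Iterate (3.7), and apply the Borel–Cantelli lemma together with the last bound of Lemma 3.8. This gives
$$\liminf_{t\to\infty} t^{-1}\log R_t\ge\min(\lambda-2\eta,0),\quad\text{a.s.}$$
Since $|V|\ge cR$, this and Theorem 3.1 give the asserted limit.

If $\lambda>0$, take $\eta<\lambda/2$. Then (3.7) gives $\limsup_t\mathbf E|V_t|^{-p}\le C$, and Fatou's lemma gives $\limsup_t|V_t|>0$ a.s. The pair $(X,Y)$ is a Feller process on a compact space. Any limit point of its time-averaged laws is stationary, and it integrates $|x-y|^{-p}$. ∎

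*Proof of Theorem 3.3.* Let $\vartheta$ be smooth and convex, constant on $(-\infty,-1]$, and equal to the identity on $[1,\infty)$. The function $\phi^N=\vartheta(\phi+N)-N$ is smooth on the whole tangent bundle. Let $\Psi(\cdot,v)=\Psi^N(\cdot,v)$ be the harmonic extension of $y\mapsto\phi^N(y,\pi_yv)$. It is smooth on $\overline D\times\mathbb R^n$, and its derivatives grow at most polynomially in $v$.

On $\partial D$ we have $\langle\nabla_v\Psi,\mathbf n\rangle=0$. Differentiating in the first variable along a tangent vector $w$ gives
$$\langle\partial_w\nabla_v\Psi,\mathbf n\rangle=\langle\nabla_v\Psi,Sw\rangle.\tag{3.8}$$
Let $x\in D$, $|v|=1$, $y=x+\varepsilon v$ and $W=V/\varepsilon$. By Itô's formula,
$$\mathbf E\Psi(X_k,W_k)-\Psi(x,v)=\mathbf E\int_0^k\partial_{\mathbf n}\Psi(X,W)\,dL+\mathbf E\int_0^k\varepsilon^{-1}\langle\nabla_v\Psi(Y-\varepsilon W,W),\mathbf n(Y)\rangle\,dL^Y .$$
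The last integrand is $-\langle\partial_W\nabla_v\Psi(Y,W),\mathbf n(Y)\rangle$, up to $\varepsilon$ times a polynomial in $|W|$.

The equation for $|V|^2$ and (2.1) show that
$$\int_0^k|\langle W,\mathbf n(X)\rangle|\,dL+\int_0^k|\langle W,\mathbf n(Y)\rangle|\,dL^Y=O(\varepsilon)$$
in every $L^p$. At a boundary time of either process, the tangential part of $W$ is $\widetilde Z/\varepsilon+O(\varepsilon|W|^2)$. By Lemma 3.4, $\widetilde Z/\varepsilon$ converges uniformly to the solution $Z$ of (2.5) for the vector $v$. In particular, $Z$ is tangent whenever $X\in\partial D$. Also $(Y,L^Y)\to(X,L)$ uniformly on $[0,k]$. Let $\varepsilon\to0$, use (3.8), and average over $x$:
$$\mathbf E_*\Psi^N(X_k,\mathcal A_kv)-\mathbf E_*\Psi^N(X_0,v)=\mathbf E_*\int_0^kq^N(X_s,Z_s)\,dL_s,\tag{3.9}$$
where $q^N(x,w)=\partial_{\mathbf n}\Psi^N(x,w)-\langle\nabla_w\phi^N(x,w),S(x)w\rangle$.

For $w\ne0$ tangent at $x$, the function $y\mapsto\phi^N(y,\pi_yw)-\phi^N(x,w)$ is bounded in $C^2$ near $x$. By (H), it is also bounded in $L^1(\partial D)$. Both bounds are uniform in $N$, $x$ and $w$. Hence $q^N$ is uniformly bounded, and $q^N(x,w)\to q_F(x,w/|w|)$ as $N\to\infty$.

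The functions $\Psi^N(x,w)$ decrease to $u_w(x)$, which is $-\infty$ for $w=0$. Jensen's inequality, (H), and the bound $C\rho(x)^{1-n}$ for the Poisson kernel give
$$|u_w(x)-\log|w||\le C+C|\log\rho(x)|,\qquad w\ne0.$$
So (3.9) forces $\mathcal A_kv\ne0$ a.s. By uniqueness in (2.5), $Z_s\ne0$ at all boundary times $s\le k$. Letting $N\to\infty$, we obtain
$$\mathbf E_*\log|\mathcal A_kv|=\mathbf E_*\int_0^kq_F(X_s,Z_s/|Z_s|)\,dL_s+O(1),$$
uniformly in $k$ and $v$. The average of $\log|\mathcal A_kv|$ over unit $v$ is $\log\|\mathcal A_k\|+O(1)$. Divide by $k$ and use (2.3). ∎

## 4. Domains with a positive exponent

**Theorem 4.1.** *(i) For every $n\ge3$ there is a smooth bounded domain $D\subset\mathbb R^n$ without flat points, with $\overline D$ diffeomorphic to a closed ball, such that $\lambda(D)>0$.*

*(ii) For $n\ge6$, one can take $\partial D$ arbitrarily close to the unit sphere in the $C^1$ topology.*

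*In these domains, $\limsup_{t\to\infty}|X_t-Y_t|>0$ a.s. for all $x\ne y$.*

The last assertion follows from Theorem 3.2. The rest of the proof consists of deterministic estimates of $q_F$. We assume that $n\ge3$ from now on.

Let $Q(D)=\int_{\partial D}\min_vq(x,v)\,dx$ and $\ell_v(y)=|\log|\pi_yv||$. We regard $\ell_v$ also as a function of an excursion, through its endpoint, so that
$$q(x,v)=-\langle S(x)v,v\rangle-H^x(\ell_v).$$
Let $a(x,s)$ be the $H^x$-measure of the excursions that reach distance $s$ from $x$.

Call a family $D_\eta$, $\eta\downarrow0$, *tame* if the following hold uniformly in $\eta$. The area of $\partial D_\eta$ is bounded and $\|S\|\ge c$. The dilated boundary $\eta^{-1}\partial D_\eta$ is a graph with bounded $C^3$ norm in every ball of radius $c$ centered on it.

**Lemma 4.2.** *(i) If $D$ has an exterior ball of radius $cs$ at $x$, then $a(x,s)\le C/s$.*

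*(ii) The endpoints of the excursions from $x$ that reach distance $s$ have density at most $Cs^{2-n}a(x,s/8)\,a(y,s/8)$ at $y$.*

*(iii) In a tame family, $q\ge-C|\log\eta|/\eta$. Moreover, for unit $v$ tangent at $x$ and any set $\mathcal C$ of excursions,*
$$H^x(\ell_v;\mathcal C)\le C|\log\eta|\,H^x(\mathcal C)+\eta.$$

*Proof.* For (i), compare $D$ with the complement of the exterior ball.

For (ii), suppose that $|z-y|\ge s/4$. The Green function $G(z,\cdot)$ is at most $Cs^{2-n}$ on $\mathcal B(y,s/8)$, so the Poisson kernel at $(z,y)$ is at most $Cs^{2-n}a(y,s/8)$. Apply the strong Markov property when the excursion reaches distance $s/4$ from $x$ if $|x-y|\ge s/2$, and distance $s$ otherwise.

For (iii), note that $\ell_v(y)\le C|y-x|^2/\eta^2$ if $|y-x|\le c\eta$. By (i), the excursions that stay this close to $x$ contribute $O(1/\eta)$, and the others have mass $O(1/\eta)$. For $|y-x|>c\eta$, (ii) gives $\omega(x,y)\le\eta^{-C}$. So Lemma 2.1 yields $H^x(\ell_v>u)\le\eta^{-C}e^{-u}$ for $u\ge1$. Truncate $\ell_v$ at a large multiple of $|\log\eta|$. ∎

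**Lemma 4.3.** *(i) Let $|v|=1$, and let $\mu_n$ be the mean of $\ell_v$ over the unit sphere. Let $w$ be the harmonic extension of $\mu_n-\ell_v$ to the exterior of the sphere, vanishing at infinity. For unit $x\perp v$, we have $\gamma_n:=1+\partial_rw(x)>0$.*

*(ii) In the exterior of a circular cylinder in $\mathbb R^3$, $q\ge0$.*

*Proof.* (i) A beta integral gives $\mu_n=\int_0^1t^{n-2}(1+t)^{-1}dt$, so $\mu_n+\mu_{n-1}=1/(n-2)$. Let $J_n=\int\ell_v(y)\,\omega(x,y)\,dy$, where $\omega$ is the kernel of the unit ball. The Kelvin transform gives
$$\gamma_n=1-(n-2)\mu_n-J_n=(n-2)\mu_{n-1}-J_n.$$
Write $y=x\cos\alpha+\xi\sin\alpha$ with unit $\xi\perp x$. By convexity,
$$\ell_v(y)=-\tfrac12\log(1-\sin^2\alpha\,\langle\xi,v\rangle^2)\le-\tfrac12\sin^2\alpha\,\log(1-\langle\xi,v\rangle^2).$$
The harmonic extension of $\sin^2\alpha$ is a quadratic polynomial, with inward derivative $2(n-1)/n$ at $x$. Hence $J_n\le2(n-1)\mu_{n-1}/n$, and $\gamma_n>0$ for $n\ge4$.

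For $n=3$, put $s=\sin(\alpha/2)$. The mean of $\ell_v$ over $\xi$ is $-\log\max(s^2,1-s^2)$, and $\omega\,dy$ becomes $ds/(2s^2)$ on $(0,1)$. Integration by parts gives $J_3=\log(1+\sqrt2)+1-\sqrt2<0.47$, while $\mu_2=\log2>0.69$.

(ii) Let the radius be $1$, and let $v$ make an angle $\beta\in[0,\pi/2]$ with the axis. Use a complex coordinate $z$ across the axis, with $z=1$ at $x$. On the cylinder,
$$\log|\pi_yv|=\log|1+\kappa z^{-2}|-\log(1+\kappa),\qquad\kappa=\frac{1-\cos\beta}{1+\cos\beta}.$$
The right side is also the Poisson integral for $|z|>1$, and its normal derivative at $x$ is $\cos\beta-1$. Thus $q=\sin^2\beta+\cos\beta-1=\cos\beta\,(1-\cos\beta)\ge0$. ∎

**Lemma 4.4.** *There are small disjoint closed balls, with equal radii and centers on a sphere about $0$, whose complement $D$ in $\mathcal B(0,1)$ has $Q(D)>0$.*

*Proof.* Let $\varrho$ be small and $K$ large. For small $r$, choose $N\asymp(\varrho/Kr)^{n-1}$ points $c_j$ with $|c_j|=\varrho$ and mutual distances at least $Kr$. Remove the closed balls of radius $r$ about them.

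Let $w_0$ be the harmonic extension of $\mu_n-\ell_v$ from the outer sphere to its interior. Let $w_j$ be its extension from the $j$-th small sphere to the exterior, vanishing at infinity. The data are even and have mean zero. So $|w_0(x)|\le C|x|^2$ for $|x|\le1/2$, and $|w_j(x)|\le C(r/|x-c_j|)^n$ for $|x-c_j|\ge2r$. Summing over the holes and using the maximum principle, we obtain
$$\Big|u_v+\mu_n-w_0-\sum_jw_j\Big|\le C\epsilon\quad\text{in }D,\qquad\epsilon=\varrho^2+K^{-n}+r.$$

The function $u_v+\mu_n-w_j$ thus vanishes on the $j$-th sphere and is $O(\epsilon)$ in $D\cap\mathcal B(c_j,2r)$. Its normal derivative there is $O(\epsilon/r)$. So $q\ge(\gamma_n-C\epsilon)/r\ge\gamma_n/(2r)$ on every small sphere. The same argument gives $q\ge-C$ on the outer sphere. Therefore $Q(D)\ge cNr^{n-2}-C$, which tends to infinity as $r\to0$. ∎

Fix such a domain $D$. We will remove from it thin rods of radius $\eta$ around the radial segments that join the holes to the outer sphere. Near each segment, let $\rho_1$ be the signed distance to $\partial D$, and let $\rho_2$ be the distance to the axis minus $\eta$. Define $D_\eta\subset D$ there by
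$$\rho_1+\rho_2-\eta\,\psi((\rho_1-\rho_2)/\eta)>0,$$
where $\psi$ is smooth and convex and $\psi(s)=|s|$ for $|s|\ge1$. Away from the segments, $D_\eta$ agrees with $D$. Each hole together with its rod is a regular neighborhood of an arc ending on the outer sphere. So $\overline{D_\eta}$ is diffeomorphic to a closed ball.

The family $D_\eta$ is tame. Only the bound $\|S\|\ge c$ at the rounded junctions needs checking. They are surfaces of revolution, with normal proportional to $\theta\nabla\rho_1+(1-\theta)\nabla\rho_2$ for some $\theta\in[0,1]$. At a hole, the component of this vector pointing away from the axis is at least $c\eta$, so the curvature in the direction of rotation is at least $c$ in absolute value. At the outer sphere, the same is true where $\theta\le3/4$. Where $\theta>3/4$, the meridian has curvature at least $c$, by concavity of $\rho_1=1-|x|$ and convexity of $\psi$.

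**Lemma 4.5.** $\liminf_{\eta\to0}Q(D_\eta)\ge Q(D)$.

*Proof.* Let $\Gamma$ be the finite set of ends of the segments. Split $\partial D_\eta$ into three parts $O$, $T$ and $J$. The first is $O=\partial D_\eta\cap\partial D$. If $n=3$, then $T$ consists of the points of the rods at distance at least $2\sqrt\eta$ from $\Gamma$. If $n\ge4$, then $T$ is empty. The remainder $J$ has area $o(\eta/|\log\eta|)$. Define the *loss* of a set $\mathcal C$ of excursions as $\int\max_vH^x(\ell_v;\mathcal C)\,dx$.

By Lemma 4.2(iii), the points of $J$, and the points of $O$ within distance $\eta$ of $J$, contribute at least $-o(1)$ to $Q(D_\eta)$. Consider the other points of $O$. Their excursions that end in $O$ are also excursions in $D$. Together with the curvature term, these contribute at least $Q(D)-o(1)$. By symmetry of $\omega$, their excursions that end in $J$ have total mass at most $\int_Ja(y,\eta)\,dy=o(1/|\log\eta|)$. So these have loss $o(1)$. This proves the lemma for $n\ge4$.

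Let $n=3$. For $x\in T$,
$$a(x,\sqrt\eta)\le C/(\eta|\log\eta|).\tag{4.1}$$
To see this, use cylindrical coordinates $(r,t)$ with $t(x)=0$. The harmonic function
$$9\,\frac{\log(r/\eta)}{|\log\eta|}+\frac{t^2-(r^2-\eta^2)/2}{\eta}$$
vanishes at $x$, is non-negative on the cylinder, and is at least $c$ on $D_\eta\cap\partial\mathcal B(x,\sqrt\eta)$. Its normal derivative at $x$ gives (4.1).

Fix a small $s>0$. Call an excursion from $x\in T$ *local* if it stays within distance $\sqrt\eta$ of $x$, or if $\mathbf d(x,\Gamma)\ge2s$ and it stays within distance $s$. Local excursions are excursions outside a cylinder. By Lemma 4.3(ii), they and the curvature term together make a non-negative contribution.

It remains to bound the loss of the non-local excursions from $T$, and of the excursions from $O$ to $T$. Let $T_s=\{x\in T:\mathbf d(x,\Gamma)<2s\}$. Those that start in $T_s$, or go from $O$ to $T_s$, have total mass at most $Cs/|\log\eta|$, by (4.1) and symmetry. By Lemma 4.2(iii), their loss is at most $Cs+o(1)$.

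All the others reach distance $s$, so we may apply Lemma 4.2(ii). The function $a=a(\cdot,s/8)$ is at most $C_s$ on $O$, at most $C/(\eta|\log\eta|)$ on $T$, and at most $C/\eta$ on $J$. The mean of $\ell_v$ on each circular section of a rod is at most $\log2$. Hence, uniformly in $v$,
$$\int_Oa\,(1+\ell_v)\le C_s,\qquad\int_Ta\,(1+\ell_v)\le\frac C{|\log\eta|},\qquad\int_Ja\,\ell_v=o(1).$$
The first and last bounds use Lemma 2.1. Each of these excursions has an end in $T$, so their loss is $O(1/|\log\eta|)$. Let $\eta\to0$ and then $s\to0$. ∎

For part (ii) we start with a periodic boundary. In the domain above a periodic graph, we define $q_F$ as before, using bounded harmonic extensions.

**Lemma 4.6.** *Let $d=n-1\ge5$. There is a trigonometric polynomial $h$ on $\mathbb R^d$, with arbitrarily small gradient, such that $\nabla^2h$ is nowhere a multiple of the identity and the following holds. In the domain above the graph of $h$, we have $q_F\ge c_1>0$ for some smooth periodic $F$.*

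*Proof.* Let $h=\sum_{k\ne0}h_ke^{i\langle k,z\rangle}$ be real, and consider the graph of $\varepsilon h$. Describe a tangent vector by its horizontal part $w$. We look for $\phi$ of the form
$$\phi=\log|w|+\varepsilon F_1(z,w)+\varepsilon^2F_2(z,w),$$
with $F_1$ and $F_2$ periodic in $z$ and homogeneous of degree $0$ in $w$. This is of the form $\log|v|+F$. Let $|w|=1$.

Project the tangent vector at $z$ on the tangent space at $z'$. Its horizontal part becomes
$$w+\varepsilon^2\big(\partial_wh(z)-\partial_wh(z')\big)\nabla h(z')+O(\varepsilon^4).$$
The horizontal part of $Sv$ is $\varepsilon\nabla^2h\,w+O(\varepsilon^3)$. Put $\mathcal D=\sqrt{-\Delta}$. Flattening the boundary shows that the normal derivative of the harmonic extension of a smooth periodic $g$ is
$$-\mathcal Dg+\varepsilon\mathcal N_1g+O(\varepsilon^2),\qquad\mathcal N_1g=-\operatorname{div}(h\nabla g)-\mathcal D(h\mathcal Dg).$$
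Combining these expansions, we obtain
$$q_F=\varepsilon(-\mathcal DF_1-\partial_w^2h)+\varepsilon^2(-\mathcal DF_2+G)+O(\varepsilon^3),$$
where
$$G=\mathcal N_1F_1-\langle\nabla_wF_1,\nabla^2h\,w\rangle-\partial_wh\,\mathcal D\partial_wh+\mathcal D\big((\partial_wh)^2\big).$$

Take $F_1=\sum_kh_k\langle k,w\rangle^2|k|^{-1}|w|^{-2}e^{i\langle k,z\rangle}$, which cancels the term of order $\varepsilon$. The first and last terms of $G$ have mean zero in $z$. Put $t_k=\langle k,w\rangle/|k|$. By Parseval's identity, the mean of $G$ is
$$\overline G(w)=\sum_k|h_k|^2|k|^3\big(2t_k^2(1-t_k^2)-t_k^2\big)=\sum_k|h_k|^2|k|^3(t_k^2-2t_k^4).$$
Choose $F_2$ so that $\mathcal DF_2=G-\overline G$. Then $q_F=\varepsilon^2\overline G(w)+O(\varepsilon^3)$.

Rational directions are dense. So we can choose $h$ so that $\sum_k|h_k|^2|k|^3\delta_{k/|k|}$ approximates the uniform probability measure on the sphere. Then, uniformly in $w$, $\overline G(w)$ is close to
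$$\frac1d-\frac6{d(d+2)}=\frac{d-4}{d(d+2)}>0.$$

The space of traceless symmetric matrices has dimension greater than $d$. At each point, it is spanned by the traceless Hessians of trigonometric polynomials of degree $2$. So, after a small generic perturbation by such a polynomial, the traceless part of $\nabla^2h$ never vanishes. Finally, take $\varepsilon$ small and rename $\varepsilon h$ as $h$. ∎

*Proof of Theorem 4.1.* Part (i) follows from Lemmas 4.4 and 4.5 and Theorem 3.3.

For (ii), take $h$, $F$ and $c_1$ from Lemma 4.6. Regard $F$ as a function of $z$ and of the direction of the horizontal part $w$. Let $\varrho$ be small. Let $\chi:\mathbb R^d\to[0,1]$ be smooth, supported in $\{|z|<\varrho\}$, and equal to $1$ on $\{|z|\le(1-\varrho)\varrho\}$. The lower half of the unit sphere is the graph of $\psi_0(z)=-\sqrt{1-|z|^2}$. Define $D_\delta$ by replacing it with the graph of
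$$\psi_0(z)+\delta\chi(z)h(z/\delta).$$
The $C^1$ norm of the perturbation is at most $\|\nabla h\|_\infty+O(\delta)$.

For $|z|<\varrho$, the Hessian of this function is
$$\nabla^2\psi_0+s\nabla^2h+O(|\nabla\chi|+\delta),\qquad s=\chi/\delta.$$
We have $\nabla^2\psi_0=I+O(\varrho^2)$ and $\|I+s\nabla^2h\|\ge c(1+s)$. Also $|\nabla\chi|\le C\sqrt\chi\le C\sqrt\delta\,(1+s)$. So for small $\delta$ there are no flat points, and the family $D_\delta$ is tame.

We apply Theorem 3.3 with the function $F_\delta=\chi(z)F(z/\delta,w)$, extended by zero. First let $x$ lie on the graph above a point $z$ with $|z|\le1/4$, and let $v$ be a unit tangent vector at $x$. The boundary data of $u_v$ are bounded on the graph above $\{|z|\le1/2\}$. The rest of the boundary is part of the unit sphere, and there they are bounded in $L^1$. Hence $u_v$ is bounded in a fixed neighborhood of $x$, uniformly in $\delta$, $x$ and $v$.

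Dilate by $1/\delta$ about $x$, and pass to a subsequence along which $z\to z_*$, and $v$ and $z/\delta$ modulo the periods converge. The boundaries converge locally smoothly to a translate of the graph of
$$\zeta\mapsto\langle\nabla\psi_0(z_*),\zeta\rangle+\chi(z_*)h(\zeta).$$
By Schauder estimates, the functions $u_v$ converge, with their gradients, to the unique bounded harmonic extension of the limiting data. So $\delta\,q_{F_\delta}(x,v)$ converges to the corresponding value of $q_{\chi(z_*)F}$ for the limiting graph.

This limit depends continuously on the slope $\nabla\psi_0(z_*)$ and on $\chi(z_*)$. It is at least $c_1/2$ if $\chi(z_*)=1$ and $\varrho$ is small. It is $0$ if $\chi(z_*)=0$. It is always at least $-C_1$, with $C_1$ independent of $\varrho$. The set $\{0<\chi<1\}$ has volume $O(\varrho^{d+1})$. Therefore, for a small fixed $\varrho$,
$$\liminf_{\delta\to0}\;\delta\int_{|z|\le1/4}\min_vq_{F_\delta}\,dx\ge c\varrho^d-C\varrho^{d+1}>0.$$

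Every other point of $\partial D_\delta$ has a neighborhood of fixed size in which the boundary is the unit sphere and $F_\delta=0$. The excursions that leave this neighborhood have bounded mass. By Lemma 4.2(iii), $q_{F_\delta}\ge-C|\log\delta|$ at such points. Theorem 3.3 now gives $\lambda(D_\delta)\ge c/\delta-C|\log\delta|$, which is positive for small $\delta$. ∎
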